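\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp thresholds for nonlocal solutions\\ of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion equations with a uniformly elliptic part, an integral
diffusion term and Dirichlet conditions, when the initial state is tied to the later ones
by a mean value or a multipoint condition. The reaction term is subject only to a
one-sided linear bound, and we ask how large its slope may be. For the mean value
condition the exact threshold is the principal eigenvalue. For multipoint conditions with
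negative coefficients, such as the antiperiodic one, we obtain a threshold which involves
an optimal partition of the domain in two sets. When the integral term is absent and the
dimension is at least two, this threshold is strictly above the principal eigenvalue, and
we give a necessary and sufficient condition for solvability on all time scales for each
multipoint condition with $\sum|\alpha_i|\le1$. The estimates use the nonconvex bounding
function $\|u^+\|\,\|u^-\|$. Optimality is shown by making the two nodal regions of a
solution exchange their places.

\medskip
\noindent\textbf{AMS Subject Classification:} Primary 35K58. Secondary 34B10, 35P15, 47H10.

\smallskip
\noindent\textbf{Keywords:} Parabolic equations; multipoint, mean value and antiperiodic
conditions; optimal partitions; bounding functions.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{PE}
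\frac{\partial u}{\partial t}=\sum_{i,j=1}^n\frac{\partial}{\partial\xi_i}
\Big(a_{ij}(\xi)\frac{\partial u}{\partial\xi_j}\Big)
+\int_Dk(\xi,y)u(t,y)\,dy-bu+g(t,\xi,u)
\end{equation}
for $t\in[0,T]$ and $\xi$ in an arbitrary bounded connected open set $D\subset\R^n$,
together with
\begin{equation}\label{Dir}
u=0\quad\text{on }[0,T]\times\partial D.
\end{equation}
Throughout, $b\in\R$, the matrix $(a_{ij})$ is measurable, bounded, symmetric and
uniformly elliptic, and $0\le k\in L^\infty(D\times D)$. We fix $L\in\R$ and call $g$
\emph{admissible} if
\begin{itemize}
\item[(g1)] $g$ is a Carath\'eodory function, bounded on $[0,T]\times D\times[-r,r]$ for
each $r>0$;
\item[(g2)] there is $m\ge0$ such that $g(t,\xi,s)\sgn s\le L|s|+m$ for a.a.\ $(t,\xi)$
and all $s\in\R$.
\end{itemize}
No lower bound on $g\sgn s$ is required for large $|s|$. The relevant parameter is
\[
\ell:=L-b.
\]

Let $H=L^2(D)$, with norm $\|\cdot\|$, and $V=H^1_0(D)$. Let $A$ be the Dirichlet
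realization in $H$ of the differential operator in \eqref{PE}, and let $K$ be the integral
operator. A \emph{solution} of \eqref{PE}-\eqref{Dir} is a function
$u\in C([0,T],H)\cap L^\infty((0,T)\times D)$ which is a mild solution of
$u'=Au+Ku-bu+g(t,\cdot,u)$. Being bounded, it is a mild solution in every $L^p(D)$ with
$1<p<\infty$.

We look for solutions satisfying the mean value condition
\begin{equation}\label{mean}
u(0)=\frac1T\int_0^Tu(t)\,dt
\end{equation}
or the multipoint condition
\begin{equation}\label{multi}
u(0)=\sum_{i=1}^q\alpha_iu(t_i),\qquad
0<t_1<\dots<t_q\le T,\quad \alpha_i\ne0,\quad \sum_{i=1}^q|\alpha_i|\le1.
\end{equation}

Our starting point is Theorem 1.1 of Benedetti-Malaguti-Taddei \cite{BMT}. It solves both
problems when $D$ is smooth, $a_{ij}\in C^1(\overline D)$, $0\le k\le1$, the function
$g=g(t,s)$ is continuous and satisfies
\begin{equation}\label{old}
|g(t,s)-g(t,s')|\le L\max\{|s-s'|^\beta,|s-s'|\},\qquad 0<\beta<1,
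\end{equation}
and $\ell<-|D|$. Benedetti-Ciani \cite{BC} later treated superlinear terms by a
continuation principle and a Hartman type inequality. Malaguti-Perrotta \cite{MP} allowed
multivalued nonlocal conditions and noncompact semigroups, and
Benedetti-Malaguti-Monteiro Marques \cite{BMM} allowed $m$-dissipative operators.
Cardinali-Precup-Rubbioni \cite{CPR} gave a general theory for linear nonlocal conditions.
Comparison arguments for such problems go back to Chabrowski \cite{Ch}, Deng \cite{De} and
Pao \cite{Pao}, and the role of the principal eigenvalue in the periodic case is classical
(see Hess \cite{He}).

A criterion which does not distinguish $\alpha_i$ from $-\alpha_i$ cannot reach the
principal eigenvalue for the antiperiodic problem, because the periodic problem may have
no solution there. The antiperiodic results of Okochi \cite{Ok} and Haraux \cite{Ha} do
dispense with coercivity, but they rely on odd, time-independent nonlinear operators. We
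pass the principal eigenvalue under (g1) and (g2) alone, and we determine how far one can
go.

Three constants are involved. The first is the principal eigenvalue $\lambda_1$ of
$-(A+K)$. For the others, put
\[
\Q(v,w)=\int_D\sum_{i,j}a_{ij}\partial_jv\,\partial_iw\,d\xi-\int_D(Kv)w\,d\xi,
\qquad \Q(v)=\Q(v,v),
\]
and
\begin{align*}
\kappa_1&=\inf\{\Q(v):v\in V,\ \|v\|=1\},\\
\kappa_2&=\inf\Big\{\frac{\Q(v)+\Q(w)}2:\ v,w\in V,\ v,w\ge0,\ vw=0,\ \|v\|=\|w\|=1\Big\}.
\end{align*}
We always have $\kappa_1\le\lambda_1$ and $\kappa_1<\kappa_2$, and $\kappa_1=\lambda_1$
when $k$ is symmetric (Lemma \ref{l:kappa}). For $k=0$ the number $\kappa_2$ is the value
of the optimal partition problem in two sets studied by Conti-Terracini-Verzini
\cite{CTV}. With the nodes in \eqref{multi} we associate
\begin{equation}\label{lstar}
\ell_*:=\frac{2t_1\kappa_2+(t_q-t_1)\kappa_1}{t_1+t_q}\in(\kappa_1,\kappa_2].
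\end{equation}

\begin{theorem}\label{t:main}
Let $g$ be admissible. Problem \eqref{PE}-\eqref{Dir} has a solution satisfying
\begin{itemize}
\item[(i)] condition \eqref{mean}, if $\ell<\lambda_1$;
\item[(ii)] condition \eqref{multi}, if $\ell<\lambda_1$;
\item[(iii)] condition \eqref{multi}, if all $\alpha_i$ are negative and $\ell<\ell_*$.
\end{itemize}
When $k$ is symmetric, $\ell=\ell_*$ is allowed in (iii), and $\ell=\lambda_1$ is allowed
in (ii) unless $\sum\alpha_i=1$.
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 1.1]{BMT}, since \eqref{old} implies (g2) and
$k\le1$ implies $\lambda_1\ge\kappa_1>-|D|$.

We say that \eqref{multi} is \emph{solvable on all time scales} if, for every $\theta>0$,
the problem on $[0,\theta T]$ with the same coefficients and with nodes $\theta t_i$ has a
solution for every admissible $g$. Notice that $\ell_*$ does not depend on $\theta$.

\begin{theorem}\label{t:sharp}
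\begin{itemize}
\item[(i)] Problem \eqref{PE}-\eqref{Dir}-\eqref{mean} is solvable for every admissible
$g$ if and only if $\ell<\lambda_1$.
\item[(ii)] Let $k$ be symmetric and let some $\alpha_i$ be positive. If
$\sum\alpha_i=1$, then \eqref{multi} is solvable on all time scales if and only if
$\ell<\lambda_1$. If $\sum\alpha_i<1$, this happens if and only if $\ell\le\lambda_1$.
\item[(iii)] Let $k=0$, $n\ge2$ and let all $\alpha_i$ be negative. Then \eqref{multi} is
solvable on all time scales if and only if $\ell\le\ell_*$.
\end{itemize}
\end{theorem}

In particular, for $k=0$ and $n\ge2$, the antiperiodic problem $u(0)=-u(T)$ is solvable
for all $T$ and all admissible $g$ exactly when $\ell\le\kappa_2$. For the Laplacian on the
unit disc, \cite{BMT} requires $\ell<-\pi$, whereas $\lambda_1\approx5.78$ and
$10.2<\kappa_2<14.7$.

Parts (i) and (ii) of Theorem \ref{t:main} sharpen the comparison approach recalled above.
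The main new contributions, to our knowledge, are the threshold $\ell_*$ and its
optimality. We do not claim that $\ell_*$ is optimal for $k\ne0$, for $n=1$, or on a single
prescribed time scale.

Theorem \ref{t:main} follows from Theorem \ref{t:gen}, which covers nonlinear conditions
$u(0)=M(u)$ and coefficients of any size. Section \ref{s:pre} collects preliminary facts
and Section \ref{s:abs} gives an abstract existence principle. It is applied to \eqref{PE}
in Section \ref{s:app}, by means of a priori bounds proved in Section \ref{s:bound}.
Theorem \ref{t:sharp} is proved in Section \ref{s:opt}.

\section{Preliminary results and notation}\label{s:pre}

We write $v^\pm=\max\{\pm v,0\}$, and $\chi_\omega$ is the characteristic function of
$\omega$. The semigroup $S_0(t)=e^{tA}$ is self-adjoint and compact on $H$, and it is
contractive on $L^\infty(D)$. It is positivity improving, i.e.\ for $t>0$ it maps nonzero
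nonnegative functions to a.e.\ positive ones. Moreover
$\|S_0(t)v\|_\infty\le Ct^{-n/4}\|v\|$ (see \cite[Chapters 1--3]{Da}).

Let $S(t)=e^{t(A+K)}$. The operator $K$ is positive and bounded from $H$ to $L^\infty(D)$.
By the variation of constants formula, $S$ is therefore compact, $S(t)\ge S_0(t)\ge0$, and
\begin{equation}\label{ultra}
\|S(t)v\|_\infty\le C\|v\|_\infty,\qquad \|S(t)v\|_\infty\le Ct^{-n/4}\|v\|,
\qquad 0<t\le T.
\end{equation}
In particular $S(t)$ has positive spectral radius. By the Krein-Rutman theorem, the growth
bound of $S$ is an eigenvalue of $A+K$ and of its adjoint, with nonnegative eigenfunctions
$\varphi$ and $\varphi^*$ respectively. This growth bound is $-\lambda_1$.

\begin{lemma}\label{l:kappa}
Let $\beta_1\le\beta_2$ be the first two eigenvalues of the self-adjoint operator
associated with the quadratic form $\Q$. Then
$\kappa_1=\beta_1<(\beta_1+\beta_2)/2\le\kappa_2$. Moreover $\kappa_1\le\lambda_1$, with
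equality if $k$ is symmetric. If $k=0$, then $\kappa_2\le\beta_2$.
\end{lemma}

\begin{proof}
The operator in question is $-(A+(K+K^*)/2)$. Its semigroup dominates $S_0$, so it is
positivity improving and $\beta_1$ is simple. Every pair $v,w$ in the definition of
$\kappa_2$ is orthonormal, hence $\Q(v)+\Q(w)\ge\beta_1+\beta_2$ by Ky Fan's principle.
Next, $\lambda_1\|\varphi\|^2=\Q(\varphi)\ge\kappa_1\|\varphi\|^2$, and for symmetric $k$
both numbers are the bottom of the spectrum of $-(A+K)$. For the last assertion, use the
normalized positive and negative parts of a second eigenfunction.
\end{proof}

If $h\in L^2(0,T;H)$, every mild solution of
\begin{equation}\label{lin}
u'=(A+K+\ell)u+h
\end{equation}
is a variational solution in $L^2(0,T;V)\cap H^1(0,T;V^*)$. For
$\phi\in C_c^\infty(\R^n)$, the usual chain rule, obtained by mollifying in time, shows
that $\int_D\phi(u^+)^2$ is absolutely continuous and
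\begin{equation}\label{chain}
\frac12\frac d{dt}\int_D\phi(u^+)^2
=-\Q(u^+,\phi u^+)+\ell\int_D\phi(u^+)^2+\int_D\phi\,u^+(h-Ku^-).
\end{equation}
The formula for $u^-$ follows on replacing $(u,h)$ by $(-u,-h)$.

We also need a form of Gronwall's lemma.

\begin{lemma}\label{l:gron}
Let $\zeta\ge0$ be continuous on $[0,T]$ and locally absolutely continuous on
$\{\zeta>0\}$, with $\zeta'\le\gamma\zeta+\beta$ a.e.\ there, where $\gamma\in\R$ and
$\beta\ge0$ are constants. Then
\[
\zeta(t)\le e^{\gamma(t-s)}\zeta(s)+Te^{|\gamma|T}\beta,\qquad 0\le s\le t\le T.
\]
\end{lemma}

\begin{proof}
We may assume $\zeta(t)>0$. Integrate from the last zero of $\zeta$ in $[s,t]$, or from $s$
if there is none.
\end{proof}

\section{Nonlocal solutions in Banach spaces}\label{s:abs}

Let $E$ be a reflexive Banach space and let $\mathcal A$ generate a compact
$C_0$-semigroup $\mathcal S$ on $E$. We assume that
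\begin{itemize}
\item[(f)] $f\colon[0,T]\times E\to E$ is a Carath\'eodory map and
$\|f(t,x)\|\le\gamma(t)$ for some $\gamma\in L^1(0,T)$;
\item[(M1)] $M\colon C([0,T],E)\to E$ satisfies $M(x_j)\to M(x)$ whenever $\{x_j\}$ is
bounded in $C([0,T],E)$, $x\in C([0,T],E)$ and $x_j(t)\to x(t)$ for all $t\in(0,T]$.
\end{itemize}
Condition (M1) is taken from \cite{BMT}, as is the idea of using reflexivity to compensate
for the lack of compactness at $t=0$. Let $\pi_\rho$ be the radial retraction of $E$ onto
the closed ball of centre $0$ and radius $\rho$.

\begin{theorem}\label{t:abs}
Under (f) and (M1), for every $\rho>0$ the equation $x'=\mathcal Ax+f(t,x)$ has a mild
solution with $x(0)=\pi_\rho(M(x))$.
\end{theorem}

\begin{proof}
Put $(\mathcal Gh)(t)=\int_0^t\mathcal S(t-s)h(s)\,ds$. Since $\mathcal S$ is compact, the
convex set $\{\mathcal Gh:\|h(t)\|\le\gamma(t)\text{ a.e.}\}$ has compact closure
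$\mathcal W$ in $C([0,T],E)$. This is the standard Ascoli-Arzel\`a argument, given for
instance in step (1b) of the proof of \cite[Theorem 3.1]{BMT}. Let
\[
\Sigma=\{\mathcal S(\cdot)z+w:\ \|z\|\le\rho,\ w\in\mathcal W\}.
\]
If $z_j\rightharpoonup z$, then $\mathcal S(t)z_j\to\mathcal S(t)z$ for $t>0$. Thus every
sequence in $\Sigma$ has a subsequence which converges, boundedly and pointwise on
$(0,T]$, to an element of $\Sigma$. Hence $\Sigma$ is a compact convex subset of
$L^1(0,T;E)$, and it is mapped into itself by
\[
\mathcal T(x)=\mathcal S(\cdot)\pi_\rho(M(x))+\mathcal Gf(\cdot,x(\cdot)).
\]
Let $x_j\to x$ in $\Sigma$ for the $L^1$ norm. Every subsequence has a further subsequence
converging to $x$ pointwise on $(0,T]$. Along it, $\mathcal T(x_j)\to\mathcal T(x)$
uniformly, by (M1) and dominated convergence. So $\mathcal T$ is continuous, and
Schauder's theorem gives a fixed point. Since $x$ and $\mathcal T(x)$ are continuous
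functions, they agree at every $t$, including $t=0$.
\end{proof}

\section{Nonlocal solutions of the parabolic equation \eqref{PE}}\label{s:app}

We now impose
\begin{equation}\label{gen}
u(0)=M(u),
\end{equation}
where $M$ satisfies (M1) with $E=H$ and
\begin{itemize}
\item[(M2)] there are finite positive Borel measures $\mu,\nu$ on $(0,T]$ and $m\ge0$ such
that, for all $u\in C([0,T],H)$,
\[
M(u)^\pm\le\int u^\pm(t)\,d\mu(t)+\int u^\mp(t)\,d\nu(t)+m\qquad\text{a.e. in }D.
\]
\end{itemize}
We may use the same $m$ in (g2) and (M2). If $\sigma$ is a finite signed measure on
$(0,T]$ and $u_*\in L^\infty(D)$, then $M(u)=\int u\,d\sigma+u_*$ satisfies (M1) and (M2)
with $\mu=\sigma^+$ and $\nu=\sigma^-$. Put
\[
\Gamma(s,t)=\exp\big[2(\ell-\kappa_2)\min\{s,t\}+(\ell-\kappa_1)|t-s|\big],
\]
\[
I_\mu=\int e^{(\ell-\kappa_1)t}\,d\mu(t),\qquad
I_\nu=\Big(\iint\Gamma(s,t)\,d\nu(s)\,d\nu(t)\Big)^{1/2}.
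\]

\begin{theorem}\label{t:gen}
Let $g$ be admissible and let $M$ satisfy (M1) and (M2). Then
\eqref{PE}-\eqref{Dir}-\eqref{gen} has a solution in each of the following cases:
\begin{itemize}
\item[(a)] $\displaystyle\int e^{(\ell-\lambda_1)t}\,d(\mu+\nu)(t)<1$;
\item[(b)] $I_\mu+I_\nu<1$;
\item[(c)] $k$ is symmetric, $\ell=\kappa_2$ and $M(u)=-u(t_1)$ with $t_1\in(0,T]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G(t,\xi,s)=g(t,\xi,s)-Ls$, so that $G\sgn s\le m$. Let $r$ be the constant given by
Theorem \ref{t:bound} below, and put
\[
G_r(t,\xi,s)=G\big(t,\xi,\max\{-r,\min\{s,r\}\}\big).
\]
This is a bounded Carath\'eodory function, and $G_r\sgn s\le m$. Apply Theorem \ref{t:abs}
with $\mathcal A=A+K+\ell$, $f(t,v)=G_r(t,\cdot,v)$ and $\rho>r|D|^{1/2}$. We obtain a
solution $u$ of \eqref{lin} with $h=G_r(t,\xi,u)$ and $u(0)=\vartheta M(u)$, where
$\vartheta\in(0,1]$, and where $\|u(0)\|=\rho$ if $\vartheta<1$.

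By Theorem \ref{t:bound}, $\|u(t)\|_\infty\le r$ for all $t$. Hence $\|u(0)\|<\rho$, so
that $\vartheta=1$. Also $h=G(t,\xi,u)$, so that $u$ solves \eqref{PE}.
\end{proof}

\begin{remark}\rm
If $g(t,\xi,s)/s\to-\infty$ uniformly as $|s|\to\infty$, then (g2) holds for every $L$, and
(a) holds for $L$ sufficiently negative. There is then a solution for every $b$ and every
$M$ satisfying (M1) and (M2). This applies to $g=-|s|^{p-1}s$ plus a bounded Carath\'eodory
term, for every $p>1$, in every dimension, with multipoint coefficients of arbitrary size.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Conditions \eqref{mean} and \eqref{multi} have the form $u(0)=\int u\,d\sigma$, where
$\sigma$ has total variation at most $1$. Thus (i) and (ii) follow from (a).

Let $k$ be symmetric and $\ell=\lambda_1=\kappa_1$. Then $I_\mu=\sum\alpha_i^+$. Since
$\Gamma<1$ on $(0,T]^2$, we have $I_\nu<\sum\alpha_i^-$ as soon as some $\alpha_i$ is
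negative. So (b) holds unless $\sum\alpha_i=1$.

Finally, let all $\alpha_i$ be negative, so that $\mu=0$. Increasing $L$ if necessary, we
may assume $\kappa_1\le\ell\le\ell_*\le\kappa_2$. Then
\[
\log\Gamma(t_i,t_j)\le2(\ell-\kappa_2)t_1+(\ell-\kappa_1)(t_q-t_1)
=(t_1+t_q)(\ell-\ell_*).
\]
If $\ell<\ell_*$, this gives $I_\nu<1$. If $\ell=\ell_*$ and $q\ge2$, then $\ell<\kappa_2$,
so $\Gamma(t_1,t_1)<1$ and again $I_\nu<1$. If $\ell=\ell_*$ and $q=1$, then
$I_\nu=|\alpha_1|$. The only remaining case is $\alpha_1=-1$, which is covered by (c).
\end{proof}

\section{A bounding function for sign-changing solutions}\label{s:bound}

The bounding function used in \cite{BMT} for \eqref{PE} has balls as its sublevel sets.
Here we use $\|u^+\|\,\|u^-\|$, whose sublevel sets are unbounded and not convex. The
nonlocal condition forces the two factors to be comparable, and this makes up for the
unboundedness. Estimating a product of two disjointly supported phases by an optimal
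partition constant is an idea from the monotonicity formula of Alt-Caffarelli-Friedman
\cite{ACF}; see also \cite{CTV}.

\begin{theorem}\label{t:bound}
Assume (M2) and one of (a), (b), (c). There is $r>0$ with the following property. If $u$
solves \eqref{lin} with $h\in L^2(0,T;H)$, and
\begin{equation}\label{adm}
h\sgn u\le m\ \text{ a.e.},\qquad u(0)=\vartheta M(u)\ \text{ for some }\vartheta\in(0,1],
\end{equation}
then $\|u(t)\|_\infty\le r$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
We write $u_0=u(0)$. The letter $C$ denotes constants independent of $u$, $h$ and
$\vartheta$.

\medskip\noindent STEP 1. \emph{Reduction to a bound for $\|u_0\|$.}

(1a) Let $z\ge0$ solve $z'=(A+K+\ell)z+m$ with $z(0)=|u_0|$, and let $w=\pm u-z$. Where
$w>0$ we have $\pm u>0$, and hence $\pm h-m\le0$. Formula \eqref{chain} for $w$, with
$\phi=1$ on $D$, gives $\frac d{dt}\|w^+\|^2\le2(\ell-\kappa_1)\|w^+\|^2$. Since
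$w^+(0)=0$, we get $|u|\le z$. By \eqref{ultra},
\begin{equation}\label{comp}
|u(t)|\le e^{\ell t}S(t)|u_0|+C.
\end{equation}
Together with (M2), this yields
\begin{equation}\label{R}
|u_0|\le R|u_0|+C,\qquad Rv:=\int e^{\ell t}S(t)v\,d(\mu+\nu)(t).
\end{equation}

(1b) Suppose that $\|u_0\|\le C$. Let $R_\delta$ be the part of $R$ coming from
$(0,\delta]$. Since $(\mu+\nu)((0,\delta])\to0$ as $\delta\to0$, we can fix $\delta$ so
that $R_\delta$ has norm at most $1/2$ both in $H$ and in $L^\infty(D)$. By \eqref{ultra},
$R-R_\delta$ is bounded from $H$ to $L^\infty(D)$. Hence $|u_0|\le R_\delta|u_0|+C$. As
$R_\delta$ is positive, iteration gives $|u_0|\le R_\delta^j|u_0|+2C$. Letting
$j\to\infty$ we obtain $\|u_0\|_\infty\le2C$, and \eqref{comp} gives the conclusion.

It remains to bound $\|u_0\|$ in each of the three cases.

\medskip\noindent STEP 2. \emph{Case (a).}
Choose $\lambda<\lambda_1$ with $\int e^{(\ell-\lambda)t}\,d(\mu+\nu)<1$. In the equivalent
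norm $\sup_{t\ge0}e^{\lambda t}\|S(t)v\|$ of $H$, the operator $S(t)$ has norm at most
$e^{-\lambda t}$, so $R$ has norm less than $1$. Iterating \eqref{R}, we get
$|u_0|\le(I-R)^{-1}C$, which bounds $\|u_0\|$.

\medskip\noindent STEP 3. \emph{Case (b).}
Put
\[
x(t)=\|u^+(t)\|,\quad y(t)=\|u^-(t)\|,\quad x_0=x(0),\quad y_0=y(0),\quad
\varrho=1+x_0+y_0.
\]
Let $v=u^+/x$ and $w=u^-/y$ whenever these are defined, and let $m_1=m|D|^{1/2}$.

(3a) By \eqref{chain}, \eqref{adm} and $k\ge0$,
\begin{equation}\label{xy}
\begin{aligned}
x'&\le(\ell-\Q(v))x+m_1&&\text{a.e. on }\{x>0\},\\
y'&\le(\ell-\Q(w))y+m_1&&\text{a.e. on }\{y>0\}.
\end{aligned}
\end{equation}
Since $\Q(v),\Q(w)\ge\kappa_1$, Lemma \ref{l:gron} gives, for $s\le t$,
\begin{equation}\label{one}
x(t)\le e^{(\ell-\kappa_1)(t-s)}x(s)+C,\qquad
y(t)\le e^{(\ell-\kappa_1)(t-s)}y(s)+C.
\end{equation}
In particular $x+y\le C\varrho$ on $[0,T]$.

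(3b) For a.a.\ $t$ with $x(t)y(t)>0$, the pair $v,w$ is allowed in the definition of
$\kappa_2$. Hence \eqref{xy} implies $(xy)'\le2(\ell-\kappa_2)xy+C\varrho$, and by Lemma
\ref{l:gron}
\[
x(s)y(s)\le e^{2(\ell-\kappa_2)s}x_0y_0+C\varrho.
\]
For $s\le t$, multiply the first inequality of \eqref{one} by $y(s)$ and the second by
$x(s)$. We obtain
\begin{equation}\label{two}
x(t)y(s)\le\Gamma(s,t)\,x_0y_0+C\varrho\qquad\text{for all }s,t\in[0,T].
\end{equation}

(3c) From (M2) we have $x_0\le\int x\,d\mu+\int y\,d\nu+m_1$, and likewise for $y_0$. By
\eqref{one} with $s=0$,
\begin{equation}\label{bc}
(1-I_\mu)x_0\le\int y\,d\nu+C,\qquad(1-I_\mu)y_0\le\int x\,d\nu+C.
\end{equation}
Multiplying these inequalities and using \eqref{two}, we get
\[
(1-I_\mu)^2x_0y_0\le I_\nu^2\,x_0y_0+C\varrho.
\]
By (b), it follows that $x_0y_0\le C\varrho$. On the other hand, \eqref{bc} and
\eqref{one} give $x_0\le C(1+y_0)$ and $y_0\le C(1+x_0)$. So $d=\min\{x_0,y_0\}$ satisfies
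$\varrho\le C(1+d)$ and $d^2\le C(1+d)$. This bounds $d$, then $\varrho$, and hence
$\|u_0\|$.

\medskip\noindent STEP 4. \emph{Case (c).}
We may take $t_1=T$. We keep the notation of Step 3, and note that (3a) did not use (b).
Suppose that $\|u_0\|\to\infty$ along a sequence of solutions. We omit the index, and
$o(1)$ refers to this sequence.

(4a) The condition $u_0=-\vartheta u(T)$ gives $x_0=\vartheta y(T)$ and
$y_0=\vartheta x(T)$. By \eqref{one},
\[
x_0\le C(1+y(t)),\qquad y_0\le C(1+x(t)),\qquad t\in[0,T].
\]
Taking first $t=0$, we see that both $x_0$ and $y_0$ tend to infinity. Then so do $\min x$
and $\min y$. In particular $v$ and $w$ are defined on all of $[0,T]$, and $v(T)=w(0)$.
Put
\[
\Delta=\Q(v)+\Q(w)-2\kappa_2\ge0,\qquad
e_v=\frac{v(h-Ku^-)}x,\qquad e_w=\frac{w(-h-Ku^+)}y.
\]
By \eqref{chain},
\[
(\log x)'=\ell-\Q(v)+\int_De_v,\qquad(\log y)'=\ell-\Q(w)+\int_De_w.
\]
Moreover $\int_De_v^+\le m_1/x=o(1)$ uniformly in $t$, and similarly for $e_w$. Since
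$\ell=\kappa_2$ and $x(T)y(T)\ge x_0y_0$, adding and integrating gives
\begin{equation}\label{small}
\int_0^T\big(\Delta+\|e_v\|_{L^1(D)}+\|e_w\|_{L^1(D)}\big)\,dt=o(1).
\end{equation}
Since $\Q(v),\Q(w)\ge\kappa_1$, we also have
\begin{equation}\label{H1}
\|v\|_V^2+\|w\|_V^2\le C(1+\Delta).
\end{equation}

(4b) Fix $\phi\in C_c^\infty(\R^n)$ and put $\psi=\phi-\int_D\phi v^2$. By \eqref{chain}
and the formula for $(\log x)'$,
\begin{equation}\label{shape}
\frac12\frac d{dt}\int_D\phi v^2=-\Q(v,\psi v)+\int_D\psi e_v.
\end{equation}
For fixed $t$, consider the symmetric form
\[
\mathcal P(z,z')=\Q(z,z')+(\Q(w)-2\kappa_2)\int_Dzz'
\]
on the subspace $\{z\in V:zw=0\}$, which contains $v$ and $\psi v$. It is nonnegative, by
the inequality $\Q(z)\ge\Q(|z|)$ and the definition of $\kappa_2$. We have
$\mathcal P(v,v)=\Delta$ and $\int_D\psi v^2=0$. Hence the Cauchy-Schwarz inequality and
\eqref{H1} give
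\[
|\Q(v,\psi v)|=|\mathcal P(v,\psi v)|\le C_\phi\,\Delta^{1/2}(1+\Delta)^{1/2}.
\]
By \eqref{small} and \eqref{shape}, the oscillation of $\int_D\phi v^2$ on $[0,T]$ is
$o(1)$. The same holds for $w$. Since $v(T)=w(0)$, we conclude that
\begin{equation}\label{same}
\sup_{t\in[0,T]}\Big|\int_D\phi\,\big(v(t)^2-w(t)^2\big)\Big|=o(1).
\end{equation}

(4c) By \eqref{small}, for each solution far enough along the sequence we can choose a
time $t$ with $\Delta(t)\le1$. By \eqref{H1} and Rellich's theorem, a subsequence of the
pairs $(v(t),w(t))$ converges in $H\times H$ to a pair of unit vectors with $v_*w_*=0$. But
\eqref{same} holds for every $\phi$, so $v_*^2=w_*^2$. This is a contradiction.
\end{proof}

\section{Optimality of the thresholds}\label{s:opt}

For positive measures, condition (a) is necessary on every time scale.

\begin{proposition}\label{p:pos}
Let $\sigma$ be a finite positive measure on $(0,T]$. Problem \eqref{PE}-\eqref{Dir} with
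$u(0)=\int u\,d\sigma$ is solvable for every admissible $g$ if and only if
$\int e^{(\ell-\lambda_1)t}\,d\sigma<1$.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{t:gen}(a). If the inequality fails, choose $\ell'\le\ell$ with
$\int e^{(\ell'-\lambda_1)t}\,d\sigma=1$, and take the admissible function
$g=(b+\ell')s+1$. If $u$ were a solution, $p(t)=\int_Du(t)\varphi^*$ would satisfy
$p'=(\ell'-\lambda_1)p+\int_D\varphi^*$. Then $p(t)>e^{(\ell'-\lambda_1)t}p(0)$ for $t>0$,
and so $p(0)=\int p\,d\sigma>p(0)$, which is impossible.
\end{proof}

For coefficients of any sign we use linear equations with a potential. Put
$\tau_i=\theta t_i$. Let $c\in L^\infty((0,\theta T)\times D)$ be piecewise constant in
$t$, let $U_c(t)$ be the solution operator from time $0$ to time $t$ of $u'=(A+K+c)u$, and
set
\[
R_c=\sum_{i=1}^q\alpha_iU_c(\tau_i).
\]
This is a compact operator on $H$.

\begin{lemma}\label{l:fred}
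If $c\le\ell$ and $R_c$ has a real eigenvalue $\rho\ge1$, then the multipoint problem with
nodes $\tau_i$ has no solution for some admissible $g$.
\end{lemma}

\begin{proof}
Subtracting $\tau_1^{-1}\log\rho$ from $c$ for $t<\tau_1$ divides $R_c$ by $\rho$. So we
may assume $\rho=1$. By the Fredholm alternative, the range of $I-R_c$ is a proper closed
subspace of $H$. It therefore omits some eigenfunction $z$ of $A$, and
$z,Az\in L^\infty(D)$.

Take $\eta\in C^1(\R)$ with $\eta(0)=1$ and $\eta=0$ on $[\tau_1,\infty)$, and put
\[
h=\eta(A+K+c)z-\eta'z,\qquad g=(b+c)s+h.
\]
Then $g$ is admissible. If $u$ were a solution, $\tilde u=u+\eta z$ would solve
$\tilde u'=(A+K+c)\tilde u$. Hence
\[
(I-R_c)\tilde u(0)=\tilde u(0)-\sum\alpha_i\tilde u(\tau_i)=z,
\]
contrary to the choice of $z$.
\end{proof}

In the next two lemmas $k=0$. We call $\omega$ \emph{regular} if $\omega=D$, or if $\omega$
is an open set with smooth boundary and $\overline\omega\subset D$. Let $\lambda(\omega)$
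be the first Dirichlet eigenvalue on $\omega$ of the differential operator defining $-A$.
Let $S_\omega(t)$ be the corresponding semigroup, extended by zero on
$L^2(D\setminus\omega)$. If $\omega$ is connected, then $S_\omega(t)$ is positivity
improving on $L^2(\omega)$ and
\begin{equation}\label{proj}
e^{\lambda(\omega)t}S_\omega(t)\to\Pi_\omega\quad\text{in operator norm as }t\to\infty.
\end{equation}
Here $\Pi_\omega$ is the orthogonal projection on the first eigenfunction
$\varphi_\omega$, which is positive in $\omega$.

Confining a solution to a moving set by a large potential is a known device; see
Daners-Thornett \cite{DT}. We need only the following elementary case.

\begin{lemma}\label{l:pen}
If $\omega$ is regular and $t>0$, then $e^{t(A-N\chi_{D\setminus\omega})}\to S_\omega(t)$
in operator norm as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $P_N=(-A+N\chi_{D\setminus\omega})^{-1}$, and let $P$ be the solution operator of the
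Dirichlet problem in $\omega$, extended by zero. Suppose that $f_N\rightharpoonup f$ in
$H$. Then $z_N=P_Nf_N$ is bounded in $V$ and $N\int_{D\setminus\omega}z_N^2\le C$. Any weak
limit point of $z_N$ vanishes outside $\omega$, so it belongs to $H_0^1(\omega)$. Testing
with functions in $H^1_0(\omega)$ shows that it equals $Pf$. Thus $P_Nf_N\to Pf$ in $H$.
Since $P$ is compact, it follows that $P_N\to P$ in norm. Now apply to these nonnegative
self-adjoint operators the continuous function $s\mapsto e^{-t/s}$, with value $0$ at
$s=0$.
\end{proof}

\begin{lemma}\label{l:part}
For each $\varepsilon>0$ there are connected regular sets $\omega_1,\omega_2$ with disjoint
closures such that $\lambda(\omega_1)+\lambda(\omega_2)<2\kappa_2+\varepsilon$.
\end{lemma}

\begin{proof}
Take $v,w$ as in the definition of $\kappa_2$, with $\Q(v)+\Q(w)<2\kappa_2+\varepsilon$.
Let $z_j\in C_c^\infty(D)$ converge to $v-w$ in $V$. By Sard's theorem, choose
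$\delta_j\to0^+$ such that $\pm\delta_j$ are regular values of $z_j$. The map
$z\mapsto z^+$ is continuous in $H^1(D)$, so $(z_j-\delta_j)^+\to v$ and
$(-z_j-\delta_j)^+\to w$ in $V$. For large $j$, the sets $\{z_j>\delta_j\}$ and
$\{z_j<-\delta_j\}$ are therefore regular, have disjoint closures and satisfy the required
inequality. In each of them keep a component with the least first eigenvalue.
\end{proof}

\begin{proposition}\label{p:neg}
Let $k=0$, $n\ge2$, all $\alpha_i<0$ and $\ell>\ell_*$. For every sufficiently large
$\theta$, the multipoint problem with nodes $\tau_i=\theta t_i$ has no solution for some
admissible $g$.
\end{proposition}

\begin{proof}
Here $\kappa_1=\lambda_1=\lambda(D)<\ell$. By \eqref{lstar} and Lemma \ref{l:part}, we can
fix $\omega_1,\omega_2$ such that
\begin{equation}\label{gamma}
\gamma:=\ell(t_1+t_q)-t_1\big(\lambda(\omega_1)+\lambda(\omega_2)\big)
-\lambda_1(t_q-t_1)>0.
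\end{equation}
We shall keep two phases in $\omega_1$ and $\omega_2$ almost until $\tau_1$ and then
exchange them. Afterwards, one phase is removed and the other is allowed to fill $D$.

\medskip\noindent STEP 1. \emph{The exchange.}
Choose $p_i\in\omega_i$. The set $\{(\xi,\xi')\in D\times D:\xi\ne\xi'\}$ is path
connected, because the diagonal has codimension $n\ge2$. Take a path in it from $(p_1,p_2)$
to $(p_2,p_1)$. Choose $\varepsilon$ small, and points $(p_1^j,p_2^j)$, $j=0,\dots,J$,
along the path, including its endpoints, with $|p_i^j-p_i^{j-1}|<\varepsilon$. Let $B_i^j$
be the ball of centre $p_i^j$ and radius $\varepsilon$. For small $\varepsilon$ these balls
are regular, and
\begin{gather*}
B_i^0\subset\omega_i,\qquad B_1^J=B_2^0,\qquad B_2^J=B_1^0,\qquad
B_i^j\cap B_i^{j-1}\ne\emptyset,\\
\overline{B_1^j}\cap\overline{B_2^{j'}}=\emptyset\quad\text{for }|j-j'|\le1.
\end{gather*}
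Put $W_i=S_{B_i^J}(1)\cdots S_{B_i^0}(1)$. Since consecutive balls overlap, $W_i$ maps a
nonnegative function which is positive on $B_i^0$ to a function which is positive on
$B_i^J$ and zero elsewhere. The operators $W_i$ do not depend on $\theta$.

\medskip\noindent STEP 2. \emph{The potential.}
Write $B=B_2^0$. For large $\theta$ let $\Omega(t)$ be equal to
\begin{itemize}
\item $\omega_1\cup\omega_2$ on $(0,\tau_1-J-1)$;
\item $B_1^j\cup B_2^j$ on $(\tau_1-J-1+j,\tau_1-J+j)$, for $j=0,\dots,J$;
\item $B$ on $(\tau_i,\tau_i+1)$ and on $(\tau_{i+1}-1,\tau_{i+1})$, for $1\le i<q$;
\item $D$ at all other times.
\end{itemize}
Let $c_N=\ell-N\chi_{D\setminus\Omega(t)}\le\ell$, and set
\[
X_i=W_iS_{\omega_i}(\tau_1-J-1),\qquad
Z_i=S_B(1)S_D(\tau_{i+1}-\tau_i-2)S_B(1).
\]
We apply Lemma \ref{l:pen} on each time interval. The disjointness properties in Step 1
make all mixed products vanish, and also give $S_B(1)X_2=0$. Thus, as $N\to\infty$,
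\[
U_{c_N}(\tau_1)\to e^{\ell\tau_1}(X_1+X_2),\qquad
U_{c_N}(\tau_i)\to e^{\ell\tau_i}Z_{i-1}\cdots Z_1X_1\quad(i\ge2)
\]
in norm. Hence $R_{c_N}\to R_\infty:=-(F_1+F_2)$, where
\[
F_1=\sum_{i=1}^q|\alpha_i|e^{\ell\tau_i}Z_{i-1}\cdots Z_1X_1,\qquad
F_2=|\alpha_1|e^{\ell\tau_1}X_2,
\]
and an empty product is the identity. The operator $F_1$ vanishes on
$L^2(D\setminus\omega_1)$ and takes values in $L^2(\omega_2)$. The same holds for $F_2$
with the indices exchanged.

\medskip\noindent STEP 3. \emph{A real eigenvalue larger than one.}

(3a) Let $\theta\to\infty$ and use \eqref{proj}. Since $\ell>\lambda_1$, the term $i=q$
dominates in $F_1$. With positive constants $C_1,C_2$, we get in norm
\begin{align*}
e^{-(\ell-\lambda(\omega_1))\tau_1-(\ell-\lambda_1)(\tau_q-\tau_1)}F_1
&\to C_1\big(S_B(1)\Pi_DS_B(1)\big)^{q-1}W_1\Pi_{\omega_1},\\
e^{-(\ell-\lambda(\omega_2))\tau_1}F_2&\to C_2W_2\Pi_{\omega_2}.
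\end{align*}
Consequently $e^{-\gamma\theta}F_2F_1$ converges to a rank one operator
$z\mapsto\big(\int_Dz\varphi_{\omega_1}\big)\psi$. By Step 1, $\psi$ is positive on
$B_1^0\subset\omega_1$ and zero elsewhere. So the limit has the algebraically simple
eigenvalue $\int_D\psi\varphi_{\omega_1}>0$.

An isolated algebraically simple eigenvalue persists, and remains simple, under
perturbations which are small in norm \cite[Chapter IV, \S3]{Ka}. If it is real and the
operators are real, it remains real, since nonreal eigenvalues occur in conjugate pairs. By
\eqref{gamma}, for all large $\theta$ the operator $F_2F_1$ therefore has an algebraically
simple eigenvalue $\rho^2$ with $\rho>1$. Fix such a $\theta$.

(3b) We have $R_\infty^2=F_2F_1+F_1F_2$, where the two terms act on $L^2(\omega_1)$ and
$L^2(\omega_2)$ respectively. They have the same nonzero eigenvalues, with the same
algebraic multiplicities. Hence $\rho^2$ has multiplicity two for $R_\infty^2$.
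Conjugation by the multiplication operator $\chi_{\omega_1}-\chi_{D\setminus\omega_1}$
turns $R_\infty$ into $-R_\infty$. So $\rho$ and $-\rho$ have equal multiplicities for
$R_\infty$, and both are simple eigenvalues.

By the same perturbation property, $R_{c_N}$ has a real eigenvalue larger than $1$ for
large $N$. Lemma \ref{l:fred} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
All the sufficiency statements are contained in Theorem \ref{t:main}. Necessity in (i), and
in (ii) when $\sum\alpha_i=1$, follows from Proposition \ref{p:pos}. Necessity in (iii) is
Proposition \ref{p:neg}.

It remains to consider $\ell>\lambda_1$ when $\alpha_j>0$ for some $j$. Take $c=\ell$ for
$t<\tau_j$ and $c=\ell-N$ for $t>\tau_j$. The principal eigenfunction $\varphi$ is then an
eigenfunction of $R_c$. As $N\to\infty$, its eigenvalue tends to
\[
\sum_{i\le j}\alpha_ie^{(\ell-\lambda_1)\theta t_i},
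\]
and this sum tends to $+\infty$ with $\theta$. Choosing first $\theta$ and then $N$ large,
we conclude by Lemma \ref{l:fred}.
\end{proof}

\end{document}
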